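# SCHRÖDINGER EQUATIONS WITH SINGULAR POTENTIALS: THE SHARP CONDITION FOR NORMALIZED BOUNDARY TRACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\Omega\subset\mathbb R^N$ ($N\ge3$) be a bounded uniform domain, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $L_V=\Delta+V$, where $|V|\le a\delta^{-2}$. The normalized boundary trace of Marcus and Nguyen rests on estimates of weighted integrals of the Martin and Green kernels over the level sets of $\delta$. We prove that these estimates hold if and only if $-L_V\ge\epsilon\delta^{-2}$ for some $\epsilon>0$. No structure is imposed on the potential or on its ground state. We then solve the linear boundary value problem with measure data. For the equation $-L_Vu+f(u)=0$, with an arbitrary continuous nondecreasing $f$, we obtain an explicit formula for the reduced measure, and necessary and sufficient conditions for a boundary measure to be good and for a boundary point to be subcritical.

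## CONTENTS

1. Introduction
2. Estimates on the Green and Martin kernels
3. Normalized boundary trace
4. Necessity of the Hardy inequality
5. Linear b.v.p.
6. Nonlinear problem: moderate solutions and good measures
7. Subcritical nonlinearities

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ ($N\ge3$) be a bounded domain and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We assume that $\Omega$ is *uniform*. This means that there is a constant $A$ such that any $x,x'\in\Omega$ can be joined by a curve of length at most $A|x-x'|$, each point $z$ of which cuts off an arc (ending at $x$ or $x'$) of length at most $A\delta(z)$. Bounded Lipschitz domains are uniform.

Put $L_V=\Delta+V$, where $V$ is measurable and
$$|V|\le a\,\delta^{-2}\quad\text{in }\Omega. \tag{A}$$
We are concerned with the linear equation $L_Vu=0$ and with nonnegative distributional solutions of
$$-L_Vu+f(u)=0\quad\text{in }\Omega, \tag{1.1}$$
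where $f\in C([0,\infty))$ is nondecreasing and $f(0)=0$. The words *harmonic*, *subharmonic* and *superharmonic* always refer to $L_V$.

Throughout, we assume (A) and that $-L_V$ has a positive minimal Green kernel $G$. Write $\mathbb G[\tau]=\int_\Omega G(\cdot,z)\,d\tau(z)$. If $\tau\ge0$ and $\mathbb G[\tau]\not\equiv\infty$, we call $\mathbb G[\tau]$ a *potential*. Fix $x_0\in\Omega$ and put $g=\mathbb G[\mathbf 1_B]$, where $B$ is a small ball centered at $x_0$. Near $\partial\Omega$ we have $g\sim G(\cdot,x_0)$. Here $u\lesssim v$ means $u\le Cv$, and $u\sim v$ means $u\lesssim v\lesssim u$.

The central condition is the Hardy inequality: for some $\epsilon>0$,
$$Q(\phi):=\int_\Omega(|\nabla\phi|^2-V\phi^2)\,dx\ \ge\ \epsilon\int_\Omega\frac{\phi^2}{\delta^2}\,dx\qquad\forall\phi\in C_c^1(\Omega). \tag{H}$$
This is weak coercivity in the sense of Ancona [3]. It implies the existence of $G$, of a Martin kernel $K(x,y)$, $y\in\partial\Omega$, and of a first eigenvalue $\lambda>0$ of $-L_V$ with eigenfunction $\varphi>0$. We normalize by $K(x_0,y)=\varphi(x_0)=1$.

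Let $\mathfrak M(\partial\Omega)$ be the space of finite measures on $\partial\Omega$, and $\mathfrak M(\Omega,\varphi)$ the space of Radon measures in $\Omega$ with $\int\varphi\,d|\tau|<\infty$. A superscript $+$ indicates the positive cone. Put $\mathbb K[\nu]=\int K(\cdot,y)\,d\nu(y)$ and
$$\Omega_\beta=\{x\in\Omega:\delta(x)<\beta\},\qquad \Sigma_\beta=\{x\in\Omega:\delta(x)=\beta\},\qquad M_\beta(u)=\frac1\beta\int_{\Sigma_\beta}g\,|u|\,dS,$$
where $dS$ is $(N-1)$-dimensional Hausdorff measure.

The normalized trace was introduced by Marcus and Nguyen [19] for $V=\gamma\delta^{-2}$. In [20] they treated a $C^2$ domain and $V=\gamma\delta_F^{-2}$, where $\delta_F=\operatorname{dist}(\cdot,F)$ and $F\subset\partial\Omega$ is a $C^2$ submanifold of dimension $k\le N-2$. Let $C_H$ be the Hardy constant relative to $\delta_F^{-2}$, and let $\varphi_0\sim\delta$ be the first eigenfunction of $-\Delta$. Their key result [20, Theorem 1.1] is
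$$\int_{\Sigma_\beta}\frac{\varphi}{\varphi_0}\,\mathbb K[\nu]\,dS\sim\|\nu\|\qquad\forall\nu\in\mathfrak M^+(\partial\Omega),\quad\beta\text{ small}, \tag{1.2}$$
under the assumption $\gamma<\min\{C_H,(2(N-k)-1)/4\}$. The proof combines the kernel estimates of [16] with a pointwise description of $\varphi$.

Marcus [17] obtained estimates of this type for more general potentials in $C^2$ domains, including the preceding ones for all $\gamma<C_H$. He assumes, in addition to weak coercivity, that along normals to the boundary
$$\frac{\varphi(x)}{\varphi(z)}\lesssim\frac{\delta(x)^{s^*}}{\delta(z)^{s}}\quad\text{for }\delta(x)\ll\delta(z),\qquad\text{with }0\le s-s^*<\tfrac12. \tag{C1}$$
This condition, with $s^*>0$, is also a standing hypothesis of Bhakta, Marcus and Nguyen [8]. In that form it forces $\varphi$ to vanish on $\partial\Omega$, whereas under (H) the function $\varphi$ may be unbounded.

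The preprint [18] considers Lipschitz domains, again under supplementary conditions on $\varphi$. For harmonic functions its condition is only one of integrability. However, the argument given there compares $K(\cdot,y)$ with $\varphi$ everywhere outside a cone with vertex $y$. This comparison is not uniform near $y$, even for the Poisson kernel of a ball.

A different trace, defined by harmonic measure, is used in [7], [8] and [14]. With it, Barbatis, Gkikas and Tertikas [7] reach the critical value $\gamma=(N-k)^2/4$ for submanifolds.

Our first result removes all supplementary conditions. Put $\beta_0=\delta(x_0)/2$.

**Theorem 1.1.** *Assume* (H). *Then $\varphi\sim g$ in $\Omega$, and*
$$M_\beta(\mathbb K[\nu])\sim\|\nu\|\qquad\forall\nu\in\mathfrak M^+(\partial\Omega),\ \forall\beta\in(0,\beta_0), \tag{1.3}$$
$$\sup_{\beta>0}M_\beta(\mathbb G[\tau])\lesssim\int_\Omega\varphi\,d\tau,\qquad\lim_{\beta\to0}M_\beta(\mathbb G[\tau])=0\qquad\forall\tau\in\mathfrak M^+(\Omega,\varphi). \tag{1.4}$$
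*The constants depend only on $\Omega$, $x_0$ and $V$.*

In a $C^2$ domain, (1.3) is the same as (1.2).

The remaining hypothesis cannot be weakened. To state this without presupposing (H), call a positive harmonic function $K_y$ a *kernel function at* $y\in\partial\Omega$ if $K_y(x_0)=1$ and $K_y/g$ is bounded in $\Omega\setminus B(y,r)$ for every $r>0$.

**Theorem 1.2.** *The following statements are equivalent.*

*(i)* (H) *holds for some $\epsilon>0$.*

*(ii) There is a constant $C$ such that $M_\beta(G(\cdot,z))\le Cg(z)$ for all $z\in\Omega$ and $\beta>0$.*

*(iii) There is a constant $C$ such that each $y$ in some dense subset of $\partial\Omega$ admits a kernel function $K_y$ with $M_\beta(K_y)\le C$ for all $\beta\in(0,\beta_0)$.*

**Corollary 1.3.** *Let $\Omega$ be of class $C^2$, let $F\neq\emptyset$ be any compact, nowhere dense subset of $\partial\Omega$, and let $V=\gamma\delta_F^{-2}$. If $\gamma<C_H$, then* (1.3) *and* (1.4) *hold. If $\gamma\ge C_H$ and $G$ exists, then every $y\in\partial\Omega\setminus F$ admits a kernel function $K_y$, but $M_\beta(K_y)$ is not bounded uniformly in $y$ and $\beta$.*

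For the rest of the introduction we assume (H). A function $u$ for which $L_Vu$ is a Radon measure is locally a difference of superharmonic functions. It is therefore defined off a polar set, and so $dS$-a.e. on each $\Sigma_\beta$. Following [19], [20], we say that $u$ has *normalized boundary trace* $\operatorname{tr}^*(u)=\nu\in\mathfrak M(\partial\Omega)$ if
$$\lim_{\beta\to0}M_\beta(u-\mathbb K[\nu])=0.$$

**Theorem 1.4.** I. *The trace is unique when it exists. For $\tau\in\mathfrak M(\Omega,\varphi)$ and $\nu\in\mathfrak M(\partial\Omega)$, the problem $-L_Vu=\tau$, $\operatorname{tr}^*(u)=\nu$ has exactly one solution, namely $u=\mathbb G[\tau]+\mathbb K[\nu]$.*

II. *Every nonnegative superharmonic function $u$ is of this form with $\tau,\nu\ge0$, and*
$$\int_\Omega\frac\varphi\delta\,u\,dx\sim\int_\Omega\varphi\,d\tau+\|\nu\|.$$

III. *For a nonnegative subharmonic function $w$, the following are equivalent:*

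- *(i) $\limsup_{\beta\to0}M_\beta(w)<\infty$;*
- *(ii) $L_Vw\in\mathfrak M^+(\Omega,\varphi)$;*
- *(iii) $w$ has a normalized boundary trace;*
- *(iv) $w$ has a superharmonic majorant.*

*In that case $w+\mathbb G[L_Vw]=\mathbb K[\operatorname{tr}^*(w)]$, and this function is the least harmonic majorant of $w$.*

We turn to (1.1). A measure $\nu\in\mathfrak M^+(\partial\Omega)$ is *good* if it is the trace of a nonnegative solution. The largest good measure below $\nu$ is the *reduced measure* $\nu^\#$. This notion is due to Brezis, Marcus and Ponce [10]; for boundary data see [11] and [8].

Good measures have been described by capacities for power nonlinearities (see [14] and its references). For $V=0$ they have been described by null sets under Keller–Osserman and $\Delta_2$ conditions [6]. The case $f(t)=e^t-1$ is studied in [21]. The next theorem needs no convexity, growth or doubling condition on $f$.

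Given $\nu\ne0$, put $h=\mathbb K[\nu]$ and, for $0<\theta\le1$ and $y\in\partial\Omega$,
$$I_\theta(y)=\int_\Omega\varphi(x)K(x,y)\,\min\Big\{\frac{f(\theta h(x))}{h(x)},\ \frac1{\delta(x)^2}\Big\}\,dx,$$
$$\theta_\nu(y)=\sup\big(\{0\}\cup\{\theta\in(0,1):I_\theta(y)<\infty\}\big).$$

**Theorem 1.5.** *For every nonzero $\nu\in\mathfrak M^+(\partial\Omega)$,*
$$d\nu^\#=\theta_\nu\,d\nu.$$
*In particular, $\nu$ is good if and only if, for every $\theta\in(0,1)$, $I_\theta<\infty$ $\nu$-a.e.*

If $f(2t)\le Cf(t)$, it follows that $\nu^\#$ is the restriction of $\nu$ to $\{I_1<\infty\}$.

A point $y\in\partial\Omega$ is *subcritical* if every positive multiple of the Dirac mass at $y$ is good. Put $\Gamma_y=\{x\in\Omega:|x-y|<b\,\delta(x)\}$, where $b=b(\Omega,x_0)$ is a large constant.

**Theorem 1.6.** *For $y\in\partial\Omega$ the following are equivalent.*

*(i) $y$ is subcritical.*

*(ii) $f(tK(\cdot,y))\in L^1(\Omega,\varphi)$ for every $t>0$.*

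*(iii) $\int_{\Gamma_y}\varphi\,f\big(t|x-y|^{2-N}/\varphi\big)\,dx<\infty$ for every $t>0$.*

**Corollary 1.7.** *Let $\Omega$, $F$ and $V=\gamma\delta_F^{-2}$ be as in* [20], *with any $\gamma<C_H$. Put*
$$\alpha=\tfrac12\Big(k-N+\sqrt{(N-k)^2-4\gamma}\Big),\qquad q_F^*=\frac{N+1+\alpha}{N-1+\alpha},\qquad q^*=\frac{N+1}{N-1}.$$
*Then $y$ is subcritical if and only if $\int_1^\infty f(s)s^{-1-q}\,ds<\infty$, where $q=q_F^*$ for $y\in F$ and $q=q^*$ for $y\notin F$.*

Theorem 1.6 and Corollary 1.7 remove the conditions $f\in\mathcal F(a^*)$, $\Delta_2$ and $\alpha>-1$ from [20, Theorems 1.16 and 1.17].

The main point of the proofs is that no pointwise information on $\varphi$ is needed. We show that $g\,K(\cdot,y)$ is comparable to a sum of squares of potentials, with sources placed along a geodesic ray ending at $y$. Each square is then controlled by an $L^2$ estimate of Agmon type [1].

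Several ingredients have antecedents. Ancona [5] used $L^2$ bounds on $u/\delta$ to prove an integral test for fine regularity. That test, and the use of fine regularity in the theory of moderate solutions by Dynkin and Kuznetsov (see [12]), are the models for $I_\theta$. Sums of squares of Green functions play a similar role for random walks on hyperbolic groups [15]. Lemma 6.2 is related to the integral tests for minimal thinness in [2].

Section 2 contains the representation by squares. Theorem 1.1 is proved in Section 3 and its converse in Section 4. Sections 5, 6 and 7 deal with the linear problem, good measures and subcritical points, respectively.

## 2. Estimates on the Green and Martin kernels

We first collect some facts that do not depend on (H).

Let $\rho$ be the quasi-hyperbolic distance, that is, the length metric of $|dx|/\delta$. By Gehring and Osgood [13],
$$\Big|\log\frac{\delta(x)}{\delta(z)}\Big|\le\rho(x,z)\le C\log\Big(2+\frac{|x-z|}{\min\{\delta(x),\delta(z)\}}\Big), \tag{2.1}$$
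and $\rho$-geodesics satisfy the conditions in the definition of a uniform domain, with another constant. As $\Omega$ is bounded, it follows that for a geodesic issuing from $x_0$ and passing through $z$,
$$\text{the Euclidean length of the part beyond $z$ is at most }C\delta(z). \tag{2.2}$$
By [9, Theorem 3.6], $(\Omega,\rho)$ is Gromov hyperbolic and its Gromov boundary is $\partial\Omega$.

For $y\in\partial\Omega$ fix a geodesic ray $\xi=\xi_y$ from $x_0$ to $y$, parametrized by $\rho$-length. Put
$$z_n=\xi(n),\qquad\delta_n=\delta(z_n),\qquad n\ge0.$$
The Euclidean length $\ell(t)$ of $\xi([t,\infty))$ satisfies $\ell'=-\delta\circ\xi$ and $\delta\circ\xi\le\ell\le C\,\delta\circ\xi$. Hence
$$|\xi(t)-y|\le C\delta(\xi(t)),\qquad\delta(\xi(t))\le Ce^{-(t-s)/C}\delta(\xi(s))\quad(0\le s\le t). \tag{2.3}$$
By (2.1) and (2.3), the points of $\Gamma_y$ lie at bounded $\rho$-distance from the ray.

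Put $B_z=B(z,c_0\delta(z))$. Here $c_0=c_0(N,a)<1/10$ is so small that, in the ball $2B_z$, the Green kernels of $-L_V$ and $-\Delta$ are comparable. We take $B=B_{x_0}$ in the definition of $g$. The balls $B_{z_n}$ are pairwise disjoint, and they lie in $\Gamma_y$ once $b$ is large.

If $u>0$ solves $\Delta u+V'u=0$ in $\Omega$ with $|V'|\le a'\delta^{-2}$, then Harnack's inequality and interior estimates give
$$|\nabla\log u|\le C(N,a')/\delta. \tag{2.4}$$
This applies to positive harmonic functions, to $\varphi$ and to $g$. It also applies, uniformly in $z$, to
$$p_z:=\delta(z)^{-(N+2)/2}\,\mathbb G[\mathbf 1_{B_z}],$$
because $\mathbb G[\mathbf 1_{B_z}]\gtrsim\delta(z)^2$ in $B_z$.

We shall use Kato's inequality, the Riesz decomposition, and the maximum principle in the following form:

(MP) *a subharmonic function dominated by a potential is nonpositive.*

Finally, $\eta_\beta\in C_c^\infty(\Omega)$ denotes a cutoff function with $0\le\eta_\beta\le1$, $\eta_\beta=0$ in $\Omega_\beta$, $\eta_\beta=1$ outside $\Omega_{2\beta}$, and $|\nabla\eta_\beta|^2+|\Delta\eta_\beta|\le C\beta^{-2}$.

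In the rest of this section we assume (H). Let $\tilde\delta\sim\delta$ be a regularized distance. The manifold $(\Omega,\tilde\delta^{-2}dx^2)$ has bounded geometry and is bi-Lipschitz equivalent to $(\Omega,\rho)$. By (A), the operator $\tilde\delta^2L_V$ is adapted to it in Ancona's sense. By (H) and the Allegretto–Piepenbrink theorem, it is weakly coercive. The results of [3] and [4] therefore apply; see [5, Section 2] for this reduction. In Euclidean terms they read as follows.

**Theorem 2.1** (Ancona). *(a) If $\rho(x,z)\le R$, then $G(x,z)\sim|x-z|^{2-N}$, with constants depending on $R$.*

*(b) If $z$ lies on a geodesic from $x$ to $x'$ and $\rho(x,z),\rho(x',z)\ge1$, then*
$$G(x,x')\sim\delta(z)^{N-2}G(x,z)G(z,x').$$

*(c) For $y\in\partial\Omega$ the limit $K(x,y)=\lim_{z\to y}G(x,z)/G(x_0,z)$ exists, is continuous, and is a minimal harmonic function of $x$. Each nonnegative harmonic function equals $\mathbb K[\nu]$ for a unique $\nu\in\mathfrak M^+(\partial\Omega)$.*

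*(d) (Fatou–Naïm–Doob.) Let $h=\mathbb K[\nu]>0$, and let $s\ge0$ be a continuous superharmonic function with greatest harmonic minorant $\mathbb K[\mu]$. For $\nu$-a.e. $y$ and every $\eta>0$, the set $\{|s/h-\frac{d\mu}{d\nu}(y)|>\eta\}$ is minimally thin at $y$. That is, $K(\cdot,y)$ is dominated on this set by a potential.*

Put
$$H(x,z)=\delta(x)^{(N-2)/2}p_z(x).$$
By (a) and Harnack's inequality, $H(x,z)\sim1$ when $\rho(x,z)$ is bounded, and
$$H(x,z)\sim(\delta(x)\delta(z))^{(N-2)/2}G(x,z)\quad\text{when }\rho(x,z)\ge1.$$
Thus $H(x,z)\sim H(z,x)$, and $H$ changes by a bounded factor when either variable moves a bounded $\rho$-distance. Consequently (b) gives
$$H(x,x')\sim H(x,z)H(z,x') \tag{2.5}$$
whenever $z$ is at bounded $\rho$-distance from a geodesic joining $x$ to $x'$.

**Lemma 2.2.** *For $z\in\Omega$ and every bounded, locally Lipschitz function $\chi$,*
$$\epsilon\int_\Omega\frac{p_z^2\chi^2}{\delta^2}\,dx\le\int_\Omega p_z^2|\nabla\chi|^2dx+C\delta(z)^{-N}\int_{B_z}\chi^2dx. \tag{2.6}$$
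*Moreover, with $\sigma=\sqrt{\epsilon/2}$,*
$$\int_\Omega e^{2\sigma\rho(x,z)}\frac{p_z(x)^2}{\delta(x)^2}\,dx\le C,\qquad H(x,z)\le Ce^{-\sigma\rho(x,z)}. \tag{2.7}$$

*Proof.* Let $\{D_j\}$ be a smooth exhaustion of $\Omega$, and let $v_j\in H_0^1(D_j)$ solve $-L_Vv_j=\delta(z)^{-(N+2)/2}\mathbf 1_{B_z}$. Then $v_j\uparrow p_z$ and
$$\epsilon\int v_j^2\delta^{-2}\,dx\le Q(v_j)\le\delta(z)^{-(N+2)/2}\int_{B_z}p_z\,dx.$$
Hence $p_z/\delta\in L^2(\Omega)$.

For Lipschitz $\phi$ with compact support, integration by parts gives
$$Q(p_z\phi)=\int_\Omega p_z^2|\nabla\phi|^2dx+\delta(z)^{-(N+2)/2}\int_{B_z}p_z\phi^2dx.$$
Take $\phi=\chi\eta_\beta$ and apply (H). We have $p_z\sim\delta(z)^{(2-N)/2}$ in $B_z$, and
$$\int p_z^2\chi^2|\nabla\eta_\beta|^2dx\lesssim\|\chi\|_\infty^2\int_{\Omega_{2\beta}}p_z^2\delta^{-2}dx\to0.$$
Letting $\beta\to0$ proves (2.6).

Now choose $\chi=\exp(\sigma\min\{\rho(\cdot,z),m\})$. Since $|\nabla\chi|^2\le\frac\epsilon2\chi^2\delta^{-2}$, the gradient term in (2.6) is absorbed on the left. Letting $m\to\infty$ gives the first inequality in (2.7). The second follows by restricting the integral to $B_x$ and using (2.4). $\square$

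**Proposition 2.3.** *Let $y\in\partial\Omega$ and $x\in\Omega$, and let $w$ be a point of the ray $\xi_y$ which is $\rho$-nearest to $x$. Then $\delta(w)\gtrsim|x-y|$, and*
$$g(x)\sim\delta(x)^{\frac{2-N}2}H(x,w)H(x_0,w),\qquad K(x,y)\sim\delta(x)^{\frac{2-N}2}\frac{H(x,w)}{H(x_0,w)}, \tag{2.8}$$
$$g(x)K(x,y)\sim\sum_{n\ge0}p_{z_n}(x)^2. \tag{2.9}$$
*The constants are independent of $x$ and $y$.*

*Proof.* Let $v$ be any point of the ray. By the choice of $w$ and the triangle inequality, the union of the geodesics $[x,w]$ and $[w,v]$ is a $3$-quasigeodesic. By the stability of quasigeodesics in hyperbolic spaces, $w$ lies at bounded distance from a geodesic joining $x$ to $v$. Hence (2.5) gives
$$H(x,v)\sim H(x,w)H(w,v)\qquad\text{for every $v$ on the ray.} \tag{2.10}$$

Take $v=x_0$. Then (2.10) is the estimate of $g$, since $g$ is a constant multiple of $p_{x_0}$. Also (2.2) gives $|x-w|\lesssim\delta(w)$, and so $|x-y|\lesssim\delta(w)$ by (2.3).

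Next take $v=\xi(t)$ with $t$ large. Then $H(x_0,v)\sim H(x_0,w)H(w,v)$, so
$$\frac{G(x,v)}{G(x_0,v)}\sim\delta(x)^{\frac{2-N}2}\frac{H(x,v)}{H(x_0,v)}\sim\delta(x)^{\frac{2-N}2}\frac{H(x,w)}{H(x_0,w)}.$$
Letting $t\to\infty$ completes the proof of (2.8).

Finally, by (2.10) with $v=z_n$,
$$\sum_np_{z_n}(x)^2\sim\delta(x)^{2-N}H(x,w)^2\sum_nH(w,z_n)^2.$$
The last sum is bounded above by (2.7). It is bounded below because $\rho(w,z_n)\le1$ for some $n$. Comparison with (2.8) yields (2.9). $\square$

We note two consequences. First,
$$g(x)K(x,y)\sim\delta(x)^{2-N}\quad\text{if $x$ is at bounded $\rho$-distance from }\xi_y. \tag{2.11}$$
Second, $K(x,y)/g(x)\sim H(x_0,w)^{-2}$, and $w$ stays in a compact subset of $\Omega$ when $|x-y|\ge r$. Thus $K(\cdot,y)$ is a kernel function at $y$.

## 3. Normalized boundary trace

The two lemmas of this section do not use (H). The coarea formula gives
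$$\int_{\{s<\delta<t\}}g\,|u|\,\delta^{-j}\,dx=\int_s^tM_\beta(u)\,\beta^{1-j}\,d\beta. \tag{3.1}$$

**Lemma 3.1.** *If $r\le\beta$, then $S(\Sigma_\beta\cap B(x,r))\le C_Nr^{N-1}$ for every $x$. Consequently, for $u>0$ satisfying* (2.4),
$$M_\beta(u)\lesssim\int_{\{\beta/2<\delta<2\beta\}}g\,u\,\delta^{-2}\,dx. \tag{3.2}$$

*Proof.* For $x\in\Sigma_\beta$ choose a unit vector $n(x)$ with $x-\beta n(x)\in\partial\Omega$. Every $x'\in\Sigma_\beta$ is at distance at least $\beta$ from this boundary point. Hence
$$(x'-x)\cdot n(x)\ge-|x'-x|^2/(2\beta).$$
Suppose that $|x-x'|\le\beta/2$ and that $n(x)$ and $n(x')$ are both within $1/4$ of a unit vector $e$. Applying the inequality in both directions gives $|(x'-x)\cdot e|\le|x'-x|/2$. So in any ball of radius $\beta/4$, the set $\Sigma_\beta$ is covered by $C_N$ uniformly Lipschitz graphs. This proves the first assertion.

For (3.2), use $gu(x)\lesssim\beta^{-N}\int_{B(x,\beta/2)}gu$ for $x\in\Sigma_\beta$, integrate over $\Sigma_\beta$, and apply Fubini's theorem. $\square$

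**Lemma 3.2.** *Let $u$ be a positive harmonic function, $z\in\Omega$, and $m=\max_{\partial B_z}G(\cdot,z)/u$. Then*
$$M_\beta(G(\cdot,z))\le m\,M_\beta(u)+Cg(z)\qquad\forall\beta>0.$$

*Proof.* By (MP), $G(\cdot,z)\le mu$ outside $B_z$. In $B_z$, subtract from $G(\cdot,z)$ the Green function of that ball. The difference is harmonic, hence at most $mu$. Therefore
$$G(x,z)\le mu(x)+C|x-z|^{2-N}\mathbf 1_{B_z}(x).$$
If $\Sigma_\beta$ meets $B_z$, then $\beta\sim\delta(z)$, and Lemma 3.1 gives $\int_{\Sigma_\beta\cap B_z}|x-z|^{2-N}dS\lesssim\beta$. Since $g\sim g(z)$ in $B_z$, the lemma follows. $\square$

**Proof of Theorem 1.1.** *Step 1: the upper bound in* (1.3). Let $y\in\partial\Omega$ and $\beta>0$. If $\beta/2<\delta(x)<2\beta$, then $\rho(x,z_n)\ge|\log(\beta/\delta_n)|-\log2$. Hence (3.2), (2.9) and (2.7) give
$$M_\beta(K(\cdot,y))\lesssim\sum_n\int_{\{\beta/2<\delta<2\beta\}}\frac{p_{z_n}^2}{\delta^2}\,dx\lesssim\sum_n\min\Big\{\frac\beta{\delta_n},\frac{\delta_n}\beta\Big\}^{2\sigma}.$$
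By (2.3), each dyadic interval contains a bounded number of the $\delta_n$. Therefore
$$M_\beta(K(\cdot,y))\le C\qquad\forall y\in\partial\Omega,\ \forall\beta>0. \tag{3.3}$$

*Step 2: the lower bound in* (1.3). Let $\beta<\beta_0$. The open set $\{x\in\Omega:\delta(x)>\beta\}$ contains the ball $B(\xi_y(t),\beta/4)$ when $t=0$, and misses it when $t$ is large. So for some $t$ it occupies exactly half of this ball, which we call $B'$. Then $|\delta(\xi_y(t))-\beta|\le\beta/4$. The relative isoperimetric inequality gives $S(\Sigma_\beta\cap B')\gtrsim\beta^{N-1}$, and (2.11) gives $gK(\cdot,y)\sim\beta^{2-N}$ in $B'$. Thus $M_\beta(K(\cdot,y))\gtrsim1$. Integration in $y$ yields (1.3).

*Step 3: potentials.* Given $z\in\Omega$, let $y$ be a nearest boundary point. By Theorem 2.1(a) and (2.11), on $\partial B_z$ we have
$$G(\cdot,z)\sim\delta(z)^{2-N}\sim g(z)K(\cdot,y).$$
Lemma 3.2 and (3.3) now imply
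$$M_\beta(G(\cdot,z))\le Cg(z)\qquad\forall z\in\Omega,\ \forall\beta>0. \tag{3.4}$$
For fixed $z$, $G(\cdot,z)\le C_zg$ near $\partial\Omega$. By (3.2) and (2.7),
$$M_\beta(g)\lesssim\int_{\Omega_{2\beta}}g^2\delta^{-2}dx\to0\quad\text{as }\beta\to0.$$
Fubini's theorem and dominated convergence give (1.4) with $g$ in place of $\varphi$.

*Step 4: $\varphi\sim g$.* By (A) and (H), $Q(\phi)\sim\int(|\nabla\phi|^2+\phi^2\delta^{-2})\,dx$. The form domain therefore embeds compactly in $L^2(\Omega)$. So $\varphi\in L^2(\Omega)$ exists and $\varphi=\lambda\mathbb G[\varphi]$. In particular, $\varphi\gtrsim g$.

Put $T\phi=\lambda\mathbb G[\phi\mathbf 1_{\Omega_\beta}]$. By (3.1) and (3.4), $Tg\le C\beta^2g$. Fix $\beta$ so that $Tg\le g/2$. Write $\varphi=v+T\varphi$, where $v=\lambda\mathbb G[\varphi\mathbf 1_{\Omega\setminus\Omega_\beta}]$. This is the potential of a bounded function with compact support, so $v\le Cg$ by (MP). Iterating, we get $\varphi\le2Cg+T^m\varphi$ for every $m$. By the symmetry of $G$,
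$$\int_{\Omega_\beta}g\,T^m\varphi\,dx=\int_{\Omega_\beta}\varphi\,T^mg\,dx\le2^{-m}\int_\Omega\varphi g\,dx\to0.$$
Hence $\varphi\le2Cg$ in $\Omega_\beta$. On the compact set $\Omega\setminus\Omega_\beta$ the comparison is clear. $\square$

## 4. Necessity of the Hardy inequality

**Proof of Theorem 1.2.** (i) $\Rightarrow$ (iii). This follows from (3.3), since $K(\cdot,y)$ is a kernel function.

(iii) $\Rightarrow$ (ii). By Harnack's inequality and (3.2), the bound $M_\beta(K_y)\le C$ extends to $\beta\ge\beta_0$. By Lemma 3.2, it suffices to find for each $z$ a point $y$ of the dense set such that
$$m:=\max_{\partial B_z}\frac{G(\cdot,z)}{K_y}\le Cg(z). \tag{4.1}$$
Put $d=\delta(z)$. For $d\ge\delta(x_0)/10$, (4.1) holds by compactness. Otherwise choose $y$ with $|y-z|<2d$.

Let $0\le\chi\le1$ be smooth, with $\chi=0$ in $B(y,3d)$, $\chi=1$ outside $B(y,4d)$, and $|\nabla\chi|^2+|\Delta\chi|\le Cd^{-2}$. The function
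$$\mu:=-L_V(\chi K_y)=-2\nabla\chi\cdot\nabla K_y-K_y\Delta\chi$$
vanishes outside $E=\{x\in\Omega:3d\le|x-y|\le4d\}$. By (2.4), $|\mu|\le CK_y/(d\,\delta)$.

For $\eta\in(0,1)$ put $s=\mathbb G[\,|\mu|\mathbf 1_{\Omega_{\eta d}}]$. Since $G(x_0,\cdot)\sim g$ on $E$, (3.1) gives
$$s(x_0)\le\frac Cd\int_0^{\eta d}M_\beta(K_y)\,d\beta\le C\eta.$$
Fix $\eta$, independently of $z$, so that $s(x_0)\le1/2$.

The compact set $E'=E\setminus\Omega_{\eta d}$ is disjoint from $\overline{B_z}$. By (2.1), it lies within a bounded $\rho$-distance of $z$. Apply Harnack's inequality along geodesics from $E'$ to $\partial B_z$, and then along $\partial B_z$. This gives a constant $C_1$, independent of $z$, such that
$$K_y<C_1m^{-1}G(\cdot,z)\quad\text{on }E'.$$
Consider
$$w=\chi K_y-s-C_1m^{-1}G(\cdot,z).$$
It is subharmonic in $\Omega\setminus E'$ and negative in a neighborhood of $E'$. Hence $w_+$ is subharmonic in $\Omega$. Since $K_y$ is a kernel function, $w_+\le\chi K_y$ is dominated by a multiple of the potential $g$. By (MP), $w\le0$.

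At $x_0$ this reads $\frac12\le C_1m^{-1}G(x_0,z)$. As $G(x_0,z)\sim g(z)$, we obtain (4.1).

(ii) $\Rightarrow$ (i). Let $C$ be the constant in (ii), and let $L>0$. For $j\in\mathbb Z$ put
$$A_j=\{x\in\Omega:|\log\delta(x)-jL|<L\},\qquad s_j=\mathbb G[g\delta^{-2}\mathbf 1_{A_j}],$$
ignoring those $j$ for which $A_j$ is empty. By (3.1) and (ii), $s_j\le2LCg$. For Lipschitz $\phi$ with compact support it follows that
$$Q(\phi)=\int_\Omega s_j^2\Big|\nabla\frac\phi{s_j}\Big|^2dx+\int_{A_j}\frac{g}{s_j}\frac{\phi^2}{\delta^2}\,dx\ \ge\ \frac1{2LC}\int_{A_j}\frac{\phi^2}{\delta^2}\,dx. \tag{4.2}$$

We glue these inequalities with the IMS localization formula. Put
$$\chi_j=\mathbf 1_{A_j}\cos\Big(\frac{\pi}{2L}(\log\delta-jL)\Big).$$
Then $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le\pi^2/(4L^2\delta^2)$. Applying (4.2) to $\chi_j\phi$, we get
$$Q(\phi)=\sum_jQ(\chi_j\phi)-\int_\Omega\phi^2\sum_j|\nabla\chi_j|^2dx\ \ge\ \Big(\frac1{2LC}-\frac{\pi^2}{4L^2}\Big)\int_\Omega\frac{\phi^2}{\delta^2}\,dx.$$
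The choice $L=\pi^2C$ gives (H) with $\epsilon=(2\pi C)^{-2}$. $\square$

**Proof of Corollary 1.3.** If $\gamma<C_H$, then $Q(\phi)\ge(1-\gamma_+/C_H)\int|\nabla\phi|^2dx$, and (H) follows from the classical Hardy inequality. Conversely, (H) and $\delta\le\delta_F$ give $\gamma+\epsilon\le C_H$. Thus (H) holds exactly when $\gamma<C_H$. By Theorems 1.1 and 1.2, it remains to produce a kernel function at each $y\in\partial\Omega\setminus F$, assuming only that $G$ exists.

Take $\zeta_j\to y$ such that $u_j=G(\cdot,\zeta_j)/G(x_0,\zeta_j)$ converges locally uniformly. Since $V$ is bounded near $y$, the classical Carleson estimate and boundary Harnack principle apply there. For small $r$ and large $j$ they give $u_j\le C_rg$ on $\Omega\cap\partial B(y,r)$. By (MP), this inequality holds in $\Omega\setminus B(y,r)$. Hence $\lim u_j$ is a kernel function at $y$. $\square$

## 5. Linear b.v.p.

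From now on (H) is assumed. We use $g$ and $\varphi$ interchangeably in estimates.

**Lemma 5.1.** *If $w\ge0$ is subharmonic and $\tau=L_Vw$, then*
$$\lambda\int_\Omega\varphi w\,dx+\int_\Omega\varphi\,d\tau\le C\limsup_{\beta\to0}M_\beta(w).$$
*In particular, $w=0$ if $M_\beta(w)\to0$.*

*Proof.* The function $w$ is locally bounded, and $\varphi\in W^{2,r}_{loc}$ for all $r<\infty$. We may therefore test the equation with $\varphi\eta_\beta$. Using (2.4) and (3.1), we obtain
$$\lambda\int\varphi\eta_\beta w\,dx+\int\varphi\eta_\beta\,d\tau=\int w\,(2\nabla\varphi\cdot\nabla\eta_\beta+\varphi\Delta\eta_\beta)\,dx\lesssim\int_\beta^{2\beta}M_t(w)\,\frac{dt}t.$$
Let $\beta\to0$ and apply Fatou's lemma. $\square$

**Proof of Theorem 1.4.** I. By (1.4), $\mathbb G[\tau]+\mathbb K[\nu]$ is a solution. If $u$ is harmonic and $M_\beta(u)\to0$, then Lemma 5.1 applied to $|u|$ gives $u=0$. This proves uniqueness of the solution. Applied to $u=\mathbb K[\nu-\nu']$, and combined with Theorem 2.1(c), it also proves uniqueness of the trace.

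II. The representation follows from the Riesz decomposition and Theorem 2.1(c). Here $\tau\in\mathfrak M^+(\Omega,\varphi)$ because $\int g\,d\tau=\int_B\mathbb G[\tau]\,dx<\infty$. By (3.1), (1.3), (3.3) and (3.4),
$$\int_\Omega\frac\varphi\delta\mathbb K[\nu]\,dx\sim\|\nu\|,\qquad\int_\Omega\frac\varphi\delta\mathbb G[\tau]\,dx\lesssim\int_\Omega\varphi\,d\tau.$$
The reverse of the last inequality follows from $\int\varphi\,\mathbb G[\tau]\,dx=\lambda^{-1}\int\varphi\,d\tau$, since $\delta$ is bounded.

III. Lemma 5.1 gives (i) $\Rightarrow$ (ii). If (ii) holds, then $w+\mathbb G[L_Vw]$ is nonnegative and harmonic, so it equals $\mathbb K[\nu]$ for some $\nu\ge0$. Thus (iv) holds, and by (1.4) so does (iii), with $\operatorname{tr}^*(w)=\nu$. By (MP), $\mathbb K[\nu]$ is the least harmonic majorant of $w$. Finally, each of (iii) and (iv) implies (i), by Theorem 1.1 and part II. $\square$

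## 6. Nonlinear problem: moderate solutions and good measures

A nonnegative solution $u$ of (1.1) is subharmonic. Hence it is locally bounded and belongs to $W^{2,r}_{loc}$ for all $r<\infty$. By Theorem 1.4, the following are equivalent: $u$ is *moderate*, that is, it has a harmonic majorant; $f(u)\in L^1(\Omega,\varphi)$; $u$ has a trace $\nu$. In that case
$$u+\mathbb G[f(u)]=\mathbb K[\nu].$$
If $u_1,u_2$ are solutions with traces $\nu_1\le\nu_2$, then $(u_1-u_2)_+$ is subharmonic by Kato's inequality, and it is dominated by $\mathbb G[f(u_2)]$. Hence $u_1\le u_2$. In particular, a solution is determined by its trace.

Fix a nonzero $\nu\in\mathfrak M^+(\partial\Omega)$ and put $h=\mathbb K[\nu]$. The following construction is standard (compare [8], [11]).

**Lemma 6.1.** *There is a solution $U$ of* (1.1)*, with $0\le U\le h$, which dominates every locally Lipschitz subsolution $v$ with $0\le v\le h$. Its trace is the largest good measure $\nu^\#\le\nu$.*

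*Proof.* Let $\{D_j\}$ be a smooth exhaustion of $\Omega$. Since $0$ is a subsolution and $h$ a supersolution, (1.1) has a solution $u_j$ in $D_j$ with $0\le u_j\le h$ and $u_j=h$ on $\partial D_j$. The comparison principle holds in $D_j$, because $Q$ is coercive and $f$ is nondecreasing. So $v\le u_{j+1}\le u_j$ in $D_j$. By interior estimates, $U=\lim u_j$ is a solution. Let $\nu^\#$ be its trace.

By Theorem 1.4.III, $\mathbb K[\nu^\#]\le h$, so $\nu^\#\le\nu$. If $\mu\le\nu$ is good, with solution $u$, then $u\le h$, and so $u\le U\le\mathbb K[\nu^\#]$. As $\mathbb K[\mu]$ is the least harmonic majorant of $u$, we get $\mu\le\nu^\#$. $\square$

**Lemma 6.2.** *Let $y\in\partial\Omega$, and let $\chi$ be bounded and locally Lipschitz. Suppose that $\{\chi\ne0\}$ is minimally thin at $y$ and that $\int_\Omega gK(\cdot,y)|\nabla\chi|^2dx<\infty$. Then*
$$\int_\Omega gK(\cdot,y)\,\chi^2\delta^{-2}\,dx<\infty.$$

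*Proof.* Let $s$ be a potential with $s\ge K(\cdot,y)$ on $\{\chi\ne0\}$. By (2.11), (3.1) and (1.4),
$$\frac{|B_{z_n}\cap\{\chi\ne0\}|}{|B_{z_n}|}\lesssim\int_{B_{z_n}}\frac{gs}{\delta^2}\,dx\le\int_{\delta_n/2}^{2\delta_n}M_t(s)\,\frac{dt}t\to0.$$
So for large $n$, $\chi$ vanishes on at least half of $B_{z_n}$. Poincaré's inequality and (2.11) then give
$$\delta_n^{-N}\int_{B_{z_n}}\chi^2dx\lesssim\delta_n^{2-N}\int_{B_{z_n}}|\nabla\chi|^2dx\lesssim\int_{B_{z_n}}gK(\cdot,y)|\nabla\chi|^2dx.$$
The balls are disjoint, so the left-hand side is summable in $n$. Now add the inequalities (2.6) for $z=z_n$, $n\ge0$, and use (2.9) on both sides. $\square$

**Proof of Theorem 1.5.** Write $d\nu^\#=\vartheta\,d\nu$, with $0\le\vartheta\le1$, and put
$$W_\theta=\min\{f(\theta h)/h,\ \delta^{-2}\}.$$
The function $I_\theta(y)$ is lower semicontinuous in $y$ and nondecreasing in $\theta$. Fix $0<\theta<\theta'<1$. It suffices to prove that, for $\nu$-a.e. $y$,
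$$\vartheta(y)>\theta'\ \Longrightarrow\ I_\theta(y)<\infty, \tag{6.1}$$
$$I_{\theta'}(y)<\infty\ \Longrightarrow\ \vartheta(y)\ge\theta. \tag{6.2}$$
Indeed, letting $\theta$ and $\theta'$ range over the rationals then gives $\vartheta=\theta_\nu$ $\nu$-a.e.

*Proof of* (6.1). Put $\psi=U/h$, so that $0\le\psi\le1$. A direct computation gives
$$L_V(h\psi^2)=2h|\nabla\psi|^2+2\psi f(U).$$
Thus $h\psi^2$ is subharmonic and dominated by $h$. Theorem 1.4.III, applied to $h\psi^2$ and to $U$, shows that $\int g\,(h|\nabla\psi|^2+f(U))\,dx<\infty$. By Fubini's theorem,
$$\int_\Omega gK(\cdot,y)\Big(|\nabla\psi|^2+\frac{f(U)}h\Big)dx<\infty\qquad\text{for $\nu$-a.e. }y. \tag{6.3}$$

Apply Theorem 2.1(d) to the superharmonic function
$$h-U=\mathbb K[\nu-\nu^\#]+\mathbb G[f(U)].$$
It shows that $\{\psi<\theta'\}$ is minimally thin at $\nu$-a.e. $y$ with $\vartheta(y)>\theta'$. Take such a $y$ satisfying (6.3), and use Lemma 6.2 with $\chi=(\theta'-\psi)_+$. Since $\chi\ge\theta'-\theta$ on $\{U<\theta h\}$, we obtain
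$$\int_{\{U<\theta h\}}gK(\cdot,y)\,\delta^{-2}\,dx<\infty.$$
On $\{U\ge\theta h\}$ we have $W_\theta\le f(U)/h$. Together with (6.3), this gives $I_\theta(y)<\infty$.

*Proof of* (6.2). Fix $m>0$ and put $E=\{I_{\theta'}\le m\}$. We may assume that $\nu(E)>0$. Let
$$\nu_1=\mathbf 1_E\nu,\qquad\nu_2=\nu-\nu_1,\qquad h_i=\mathbb K[\nu_i],\qquad p=\mathbb G[W_{\theta'}h_1].$$
Since $\int\varphi W_{\theta'}h_1\,dx=\int_EI_{\theta'}\,d\nu<\infty$, the function $p$ is a potential. It belongs to $W^{2,r}_{loc}$ for all $r<\infty$.

We first bound $p$ from below on the set $Z=\{f(\theta h)/h>\delta^{-2}\}$. By (2.4), there is $c\in(0,c_0)$, depending on $\theta'/\theta$, such that
$$\frac\theta{\theta'}\le\frac{h(x')}{h(x)}\le\frac{\theta'}\theta\qquad\text{for }x'\in B(x,c\delta(x)).$$
If $x\in Z$, the monotonicity of $f$ gives $W_{\theta'}\gtrsim\delta(x)^{-2}$ in this ball. By Theorem 2.1(a) and Harnack's inequality, $p(x)\gtrsim h_1(x)$. We may therefore choose $\Lambda\ge2$ such that $\Lambda p\ge h_1$ on $Z$.

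Put
$$v=\theta h_1-h_2-\Lambda p.$$
The set $\{v>0\}$ is disjoint from $Z$, and on it $h_2<h_1$, so that $h<2h_1$. Hence, a.e. on this set,
$$f(v)\le f(\theta h)=W_\theta h\le\Lambda W_{\theta'}h_1=L_Vv.$$
By Kato's inequality, $v_+$ is a subsolution of (1.1). Since $v_+\le h$, Lemma 6.1 gives $v\le U\le\mathbb K[\nu^\#]$. In other words,
$$\mathbb K[\theta\nu_1-\nu_2-\nu^\#]\le\Lambda p.$$
By (MP) and Theorem 2.1(c), $\theta\nu_1\le\nu_2+\nu^\#$. Restricting to $E$, we get $\vartheta\ge\theta$ $\nu$-a.e. on $E$. Letting $m\to\infty$ proves (6.2). $\square$

## 7. Subcritical nonlinearities

Fix $y\in\partial\Omega$ and put $\kappa_n=K(z_n,y)$. By (2.1) and (2.4), $\delta_n\sim\delta_{n+1}$ and $\kappa_n\sim\kappa_{n+1}$.

**Lemma 7.1.** *There is a constant $C_1$ such that $K(x,y)\le C_1\kappa_n$ whenever $\delta(x)\ge\delta_n$.*

*Proof.* Let $w=\xi_y(t)$ be as in Proposition 2.3. Then $\delta(w)\gtrsim|x-y|\ge\delta_n$, so $t\le n+C$ by (2.3). By (2.5) and the boundedness of $H$, it follows that $H(x_0,z_n)\lesssim H(x_0,w)$. Now (2.8) gives
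$$K(x,y)\lesssim\frac{\delta(x)^{(2-N)/2}}{H(x_0,w)}\lesssim\frac{\delta_n^{(2-N)/2}}{H(x_0,z_n)}\sim\kappa_n.\qquad\square$$

**Proof of Theorem 1.6.** Statement (ii) implies (i) by Theorem 1.5. It implies (iii) because $\varphi K(\cdot,y)\sim|x-y|^{2-N}$ in $\Gamma_y$, by (2.11). We show that each of (i) and (iii) implies
$$\sum_n\frac{\delta_n^2}{\kappa_n}\,f(t\kappa_n)<\infty\qquad\forall t>0, \tag{7.1}$$
and that (7.1) implies (ii).

In $B_{z_n}$ we have $K(\cdot,y)\sim\kappa_n$ and $\varphi\sim\delta_n^{2-N}/\kappa_n$. Restricting the integral in (iii) to these disjoint balls gives (7.1).

If (i) holds, apply Theorem 1.5 with $h=tK(\cdot,y)$. For some $c>0$ independent of $t$,
$$\sum_n\min\Big\{1,\ \frac{\delta_n^2f(ct\kappa_n)}{t\kappa_n}\Big\}\lesssim I_{1/2}(y)<\infty.$$
The minimum equals $1$ for only finitely many $n$. As $t$ is arbitrary, (7.1) follows.

Now assume (7.1). Let $X_n$ be the set of $x\in\Omega$ for which $n$ is the least index with $K(x,y)\le C_1\kappa_n$. By Lemma 7.1 these sets partition $\Omega$. For $n\ge1$ and $x\in X_n$, we have $K(x,y)>C_1\kappa_{n-1}\gtrsim\kappa_n$, and also $\delta(x)<\delta_{n-1}$ by Lemma 7.1. Hence, by (3.1) and (3.3),
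$$\int_{X_n}\varphi f(tK(\cdot,y))\,dx\lesssim\frac{f(tC_1\kappa_n)}{\kappa_n}\int_{\Omega_{\delta_{n-1}}}gK(\cdot,y)\,dx\lesssim\frac{\delta_n^2}{\kappa_n}f(tC_1\kappa_n).$$
The integral over $X_0$ is at most $f(tC_1)\int\varphi\,dx$. Summing over $n$ gives (ii). $\square$

**Proof of Corollary 1.7.** By [20, Lemma 2.2], $\varphi\sim\delta\,\delta_F^\alpha$ near $F$ for every $\gamma<C_H$. Away from $F$ we have $\varphi\sim\delta$.

If $y\in F$, it follows that $\varphi\sim|x-y|^{1+\alpha}$ in $\Gamma_y$. Condition (iii) of Theorem 1.6 becomes
$$\int_0^1r^{N+\alpha}f(tr^{1-N-\alpha})\,dr<\infty\qquad\forall t>0.$$
Since $\alpha\ge-N/2$, we have $N-1+\alpha>0$. The substitution $s=tr^{1-N-\alpha}$ gives the stated condition with $q=q_F^*$. For $y\notin F$ the same computation applies with $\alpha$ replaced by $0$. $\square$
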